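# Rationally Inattentive Control of Multivariable Linear Systems: Convex at High Rates, NP-Hard in General

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rationally inattentive controller acts on the current state, subject to a bound on the mutual information between state and action. We study this problem for linear-quadratic-Gaussian (LQG) systems of any dimension, over all nonlinear, randomized and time-varying policies. We give an explicit convex program whose value is a lower bound on the optimal average cost. Above an explicit rate $R_0$ the bound is exact, and a stationary linear-Gaussian policy attains it. For a continuous-time plant sampled with period $h$, the threshold is $R_0=O(\sqrt h)$. Some restriction on the rate is unavoidable: at general rates, it is NP-hard to approximate the optimal cost within any constant factor.

**Key words.** Stochastic control, rational inattention, rate-distortion theory, convex optimization, computational complexity

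**AMS subject classifications.** 93E20, 94A34, 90C25, 68Q17

## 1. Introduction

Sims's theory of rational inattention [2] describes a decision maker who may look at anything but can absorb only a limited amount of Shannon information. Shafieepoorfard, Raginsky and Meyn [1] made this into a problem of average-cost Markov control. They showed that, once the invariant distribution of the state is fixed, the problem is convex and reduces to rate-distortion theory. The minimization over that distribution remained open, and for a scalar LQG example they obtained an upper bound on the optimal cost. We ask whether the full LQG problem is convex, and what its solution is, in any dimension.

Informally, the problem is as follows. The plant is
$$X_{t+1}=AX_t+BU_t+W_t,\qquad X_t\in\mathbb R^n,\quad U_t\in\mathbb R^m,\tag{1.1}$$
with i.i.d. noise $W_t\sim N(0,\Gamma)$. The controller minimizes the long-term average of $X_t^\top PX_t+U_t^\top QU_t$, while the long-term average of $I(X_t;U_t)$ may not exceed $R$.

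The difficulty is that the controller shapes the source that it must describe. Among sources with a given covariance, the Gaussian is the most expensive to describe. A nonlinear policy may therefore save information by making the state non-Gaussian, and one cannot simply pass to the Gaussian policy with the same second moments.

We obtain three results.

**(a)** A convex program in two matrix variables bounds the cost of every policy from below (Theorem 5.2).

**(b)** If one matrix inequality in this program is tight at the minimizer, the bound is the optimal cost and an explicit linear-Gaussian policy is optimal. This happens at every rate above an explicit threshold $R_0$ (Theorem 5.3).

**(c)** At general rates, it is NP-hard to tell whether the optimal cost is at most $\varepsilon$ or at least $1-\varepsilon$ (Theorem 7.1). So, unless $\mathrm P=\mathrm{NP}$, no efficiently solvable program covers all rates.

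We assume that the state is fully observed and that $A$ is invertible, as it is for every sampled-data plant. We do not claim that $R_0$ is the smallest possible threshold.

### 1.1. Relevant literature

Fox and Tishby [3] extended the LQG example of [1] to vector, partially observed plants. They restricted attention to linear-Gaussian policies, derived first-order conditions, and noted that even this restricted problem is nonconvex and has many local optima. They conjectured that under suitable conditions linear policies are optimal among all policies. Theorem 5.3 proves this for fully observed plants, with explicit conditions. Enami and Kashima [4, 5] study the finite-horizon problem, again within a Gaussian class.

A different problem arises if the controller remembers its past for free and pays only for directed information. Gaussian policies are then optimal [6, 7, 8], and Tanaka, Mohajerin Esfahani and Mitter [7] compute the optimal cost at all rates by semidefinite programming. See [9] for the economic version and [10] for nonlinear plants. Theorem 7.1 shows that the memoryless problem of [1] behaves differently.

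Our lower bound combines an entropy recursion of the kind used in [6, 8] with Ozarow's idea, from multiple-description coding, of conditioning on an auxiliary Gaussian variable [11, 12]. Here that variable is a costate process driven by the plant noise. The hardness proof exploits the advantage of quantized signals found by Witsenhausen [13], and starts from a set-cover problem [14, 15]. Earlier hardness results for related control problems concern finite models [16, 17].

Sections 2 and 3 fix the notation and the model, and Section 4 treats a one-stage problem. Section 5 develops the convex program, Section 6 gives examples, and Section 7 proves hardness.

## 2. Preliminaries and notation

Logarithms are natural, $h(\cdot)$ is differential entropy, and $\mathbf I$ is the identity matrix. The symbols $\preceq$ and $\prec$ refer to the semidefinite order. We write $X^t=(X_1,\dots,X_t)$.

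Besides the chain rule and data processing, we use two facts from information theory. The first is the Gaussian distortion-rate bound [18]: if $\zeta\sim N(0,\upsilon)$ is scalar, then for every $V$
$$\mathbb E(V-\zeta)^2\ge \upsilon e^{-2I(\zeta;V)}.\tag{2.1}$$
The second is the Donsker–Varadhan inequality [19]: if $Y'$ has the law of $Y$ and is independent of $V$, then for bounded measurable $\phi$
$$I(V;Y)\ge \mathbb E\,\phi(V,Y)-\log\mathbb E\,e^{\phi(V,Y')}.\tag{2.2}$$

We also use the Riccati map
$$\mathcal R(M)=P+A^\top(M^{-1}+BQ^{-1}B^\top)^{-1}A .$$
Under (A.1)–(A.2) below, it preserves order and has a unique positive definite fixed point $M_\infty$. Its iterates converge to $M_\infty$ from every $M\succ0$ [20]. The optimal cost without an information constraint is $J_\infty=\operatorname{tr}(M_\infty\Gamma)$. Since $A$ is invertible, $M_\infty\succ P$ and
$$A(M_\infty-P)^{-1}A^\top=M_\infty^{-1}+BQ^{-1}B^\top .\tag{2.3}$$

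## 3. Problem formulation and simplification

We make the following assumptions throughout.

- **(A.1)** $P$, $Q$ and $\Gamma$ are positive definite.
- **(A.2)** $A$ is invertible, $B\ne0$, and $(A,B)$ is stabilizable.
- **(A.3)** $X_1$ is independent of $\{W_t\}$, and $\mathbb E|X_1|^2<\infty$.

A *policy* is a sequence $\Phi=\{\Phi_t\}$ of Markov kernels. The action $U_t$ is drawn from $\Phi_t(\cdot|X_t)$ with fresh randomness. Define
$$J(\Phi)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T\mathbb E\big[X_t^\top PX_t+U_t^\top QU_t\big],\qquad 
\mathcal I(\Phi)=\limsup_{T\to\infty}\frac1T\sum_{t=1}^T I(X_t;U_t),$$
and
$$J^*(R)=\inf\{J(\Phi):\mathcal I(\Phi)\le R\}.$$

Nothing is gained by letting $U_t$ depend on the whole history. If such a rule is replaced by the conditional law of $U_t$ given $X_t$, then by induction every pair $(X_t,U_t)$ keeps its law. Nor is anything gained by placing an observation channel before the controller, by data processing [1].

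The formulation in [1] allows only stationary policies with $\limsup_t I(X_t;U_t)\le R$. Our lower bounds hold for the larger class above, and every policy that we construct belongs to the smaller one. The results therefore apply to both formulations.

## 4. One-stage problem: Gaussian rate-distortion in matrix form

The following form of reverse water-filling will be applied twice, to the action and to the state.

**Proposition 4.1.** *Let $s>0$, $S\succ0$ and $0\preceq D\prec S^{-1}$. Let $\zeta\sim N(0,\Upsilon)$, and suppose that $\Lambda=s(S^{-1}-D)^{-1}-\Upsilon$ satisfies $\Lambda\succeq0$ and $\Lambda D=0$. Then every square-integrable $V$ satisfies*
$$\mathbb E[V^\top SV+2V^\top\zeta]+2s\,I(\zeta;V)\ \ge\ -\operatorname{tr}(D\Upsilon)-s\log\det(\mathbf I-SD).$$

*Proof.* Replacing $(V,\zeta,D)$ by $(S^{1/2}V,\,S^{-1/2}\zeta,\,S^{1/2}DS^{1/2})$, we may assume $S=\mathbf I$. The matrices $\Lambda$ and $D$ commute, so after a rotation $D$ and $\Upsilon$ are diagonal. Their entries satisfy $\upsilon_i=s/(1-d_i)$ if $d_i>0$, and $\upsilon_i\le s$ if $d_i=0$.

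The coordinates of $\zeta$ are independent, so $I(\zeta;V)\ge\sum_i r_i$ with $r_i=I(\zeta_i;V_i)$. By (2.1), the left-hand side is at least
$$\sum_i\big[\upsilon_i(e^{-2r_i}-1)+2sr_i\big].$$
The $i$th term is convex in $r_i\ge0$ and is smallest when $e^{-2r_i}=1-d_i$. ∎

## 5. A convex program for average-cost LQG control with rational inattention

### 5.1. The program and its multipliers

The variables are symmetric matrices $\Pi$ and $D$, of sizes $n$ and $m$, with $0\prec\Pi\prec P^{-1}$ and $0\preceq D\prec Q^{-1}$. Put $M=\Pi^{-1}$ and $Z=(M-P)^{-1}$. Direct multiplication gives
$$MZ=\mathbf I+PZ,\qquad (P^{-1}-\Pi)^{-1}=MZP,\qquad Z-\Pi=\Pi(P^{-1}-\Pi)^{-1}\Pi.\tag{5.1}$$
We call $(\Pi,D)$ *admissible* if
$$AZA^\top\preceq\Pi+BDB^\top.\tag{5.2}$$
Define
$$\rho(\Pi,D)=\log|\det A|-\tfrac12\log\det(\mathbf I-P\Pi)-\tfrac12\log\det(\mathbf I-QD)$$
and
$$\underline J(R)=\min\big\{\operatorname{tr}(\Gamma\Pi^{-1}):\ (\Pi,D)\text{ admissible},\ \ \rho(\Pi,D)\le R\big\}.\tag{5.3}$$

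The objective and $\rho$ are convex. By the last identity in (5.1), $Z$ is matrix convex in $\Pi$, and (5.2) is the linear matrix inequality
$$\begin{pmatrix}\Pi+BDB^\top-A\Pi A^\top& A\Pi\\ \Pi A^\top&P^{-1}-\Pi\end{pmatrix}\succeq0 .$$
Thus (5.3) is a convex log-determinant program of the type solved by interior-point methods [21]. For the rest of this section, fix $R>\max\{0,\log|\det A|\}$.

**Proposition 5.1.**

(i) *Every admissible pair has $M\succeq M_\infty$.*

(ii) *For $0<\delta<1$, the pair $(\delta M_\infty^{-1},\delta Q^{-1})$ satisfies (5.2) strictly. Its objective value is $J_\infty/\delta$, and $\rho\le\log|\det A|-\frac{n+m}2\log(1-\delta)$ there.*

(iii) *The program has a unique minimizer $(\Pi,D)$, and $\rho(\Pi,D)=R$. There is $s>0$ such that this pair minimizes $\operatorname{tr}(\Gamma\Pi^{-1})+2s\rho$ over all admissible pairs, and there is $\Theta\succeq0$ such that*
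$$\Theta+M\Gamma M=MZA^\top\Theta AZM+s(P^{-1}-\Pi)^{-1},\tag{5.4}$$
$$\Lambda:=s(Q^{-1}-D)^{-1}-B^\top\Theta B\succeq0,\qquad \Lambda D=0,\tag{5.5}$$
$$\operatorname{tr}\big[\Theta(\Pi+BDB^\top-AZA^\top)\big]=0.\tag{5.6}$$

*Proof.* Inverting (5.2) gives $M\succeq P+A^\top(\Pi+BDB^\top)^{-1}A\succeq\mathcal R(M)$. Iterating $\mathcal R$ proves (i).

For the pair in (ii), $Z=\delta(M_\infty-\delta P)^{-1}\prec\delta(M_\infty-P)^{-1}$, so (2.3) gives strict inequality in (5.2). The eigenvalues of $P\Pi$ and $QD$ are at most $\delta$, which gives the bound on $\rho$.

For (iii), the feasible pairs with bounded objective form a compact set, so a minimizer exists. Slater's condition holds by (ii) with $\delta$ small. Hence there are multipliers $2s\ge0$ for the rate constraint, $\Theta\succeq0$ for (5.2), and $\Lambda\succeq0$ for $D\succeq0$. Since $dZ=ZM(d\Pi)MZ$, the Karush–Kuhn–Tucker conditions are (5.4)–(5.6).

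Suppose that $s=0$. Then the minimizer is optimal among all admissible pairs. Part (i), together with (ii) as $\delta\to1$, forces $M=M_\infty$. Now (2.3) and (5.2) give $B(Q^{-1}-D)B^\top\preceq0$, so $B=0$, contrary to (A.2). Thus $s>0$ and $\rho=R$. Uniqueness follows from strict convexity of $\operatorname{tr}(\Gamma\Pi^{-1})+2s\rho$. ∎

From now on, $\Pi,D,M,Z,s,\Theta$ refer to this solution. We record two consequences of (5.4). Multiplying it by $\Pi$ on both sides gives
$$\Pi\Theta\Pi+\Gamma=ZA^\top\Theta AZ+s(Z-\Pi).\tag{5.7}$$
Next, multiply (5.7) by $M$ and take traces. Using $ZMZ=Z+ZPZ$ and (5.6), we obtain
$$\underline J(R)=\operatorname{tr}(M\Gamma)=\operatorname{tr}(DB^\top\Theta B)+\operatorname{tr}(ZPZA^\top\Theta A)+s\operatorname{tr}(PZ).\tag{5.8}$$

### 5.2. Main results

**Theorem 5.2.** *Every policy satisfies $J(\Phi)+2s\,\mathcal I(\Phi)\ge\underline J(R)+2sR$. In particular, $J^*(R)\ge\underline J(R)$.*

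The threshold for exactness depends only on the unconstrained regulator. Put
$$\theta=\lambda_{\max}(PM_\infty^{-1})<1,\qquad \kappa=\frac{\theta}{1-\theta}\cdot\frac{\operatorname{tr}(M_\infty\Gamma)}{\lambda_{\min}(M_\infty\Gamma)},$$
and
$$R_0=\log|\det A|+\frac12\inf_{\tau>0}\Big[(n+m)\log(1+\tau)+\frac\kappa\tau\Big].\tag{5.9}$$

**Theorem 5.3.** *Suppose that (5.2) holds with equality at the minimizer. Put $C=\Pi+BDB^\top$ and*
$$K=-DB^\top C^{-1}A,\qquad \Omega=s\,(D-DB^\top C^{-1}BD).$$
*Then $J^*(R)=\underline J(R)$, and the stationary policy*
$$U_t=KX_t+V_t,\qquad V_t\ \text{i.i.d. } N(0,\Omega),\tag{5.10}$$
*is optimal among all policies. It satisfies $\limsup_t I(X_t;U_t)\le R$, and its pathwise average cost is $\underline J(R)$ almost surely.*

*Equality in (5.2) holds whenever $R>R_0$. It also holds whenever $\operatorname{rank}D=n$.*

The program thus supplies its own certificate: one solves (5.3) and checks whether (5.2) is tight. It plays the role that the Shannon lower bound plays in rate-distortion theory, being always valid and exact at high rates.

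The threshold grows only logarithmically in $\kappa$. It is close to $\log|\det A|$ when $\kappa$ is small, since $\log(1+\tau)\le\tau$ gives
$$R_0\le\log|\det A|+\sqrt{(n+m)\kappa}.\tag{5.11}$$

### 5.3. Proof of Theorem 5.2

We may assume that $J(\Phi)$ and $\mathcal I(\Phi)$ are finite. Then all second moments and all $I(X_t;U_t)$ are finite, and $\mathbb E|X_T|^2=O(T)$.

*Step 1: A Gaussian costate process.* Take independent vectors $L\sim N(0,\Theta)$ and $\zeta\sim N\big(0,s(P^{-1}-\Pi)^{-1}\big)$, and put $H=MZA^\top L+\zeta$. By (5.4), $H\sim N(0,\Theta+M\Gamma M)$.

We now build a process alongside the plant. Let $L_2\sim N(0,\Theta)$ be independent of everything else. Given $L_t$, set
$$H_{t+1}=L_t+MW_t .$$
Draw $L_{t+1}$, with fresh randomness, from the conditional law of $L$ given $H=H_{t+1}$, and put
$$\zeta_{t+1}=H_{t+1}-MZA^\top L_{t+1}.$$

If $L_t\sim N(0,\Theta)$, then $H_{t+1}$ has the law of $H$. By induction, $(L_{t+1},\zeta_{t+1})$ has the law of $(L,\zeta)$ for every $t\ge2$, whatever the policy. The construction also has three properties:

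- $W_t$ is independent of $(X_t,U_t,L_t)$.
- $U_t$ and $L_t$ are conditionally independent given $X_t$.
- $X_{t+1}$ and $L_{t+1}$ are conditionally independent given $H_{t+1}$.

*Step 2: An entropy recursion.* Let $h_t=h(X_t|L_t)$. The second property gives
$$I(X_t;U_t)=I(L_t;U_t)+h_t-h(X_t|L_t,U_t).$$
Since $H_{t+1}$ is a function of $(L_t,W_t)$, the other two properties give
$$\begin{aligned}
h(X_t|L_t,U_t)+\log|\det A|&=h(X_{t+1}|L_t,U_t,W_t)\le h(X_{t+1}|H_{t+1})\\
&=h(X_{t+1}|L_{t+1},\zeta_{t+1})=h_{t+1}-I(X_{t+1};\zeta_{t+1}|L_{t+1}).
\end{aligned}$$
All these entropies are finite. They are bounded above because second moments are finite. They are bounded below by induction along the last two displays, starting from $h_2=h(X_2)\ge h(W_1)$. Therefore
$$I(X_t;U_t)\ge\log|\det A|+I(L_t;U_t)+I(X_{t+1};\zeta_{t+1}|L_{t+1})+h_t-h_{t+1}.\tag{5.12}$$

*Step 3: A correlation identity.* Let $\ell_t=\mathbb E[X_t^\top A^\top L_t]$. We compute $\mathbb E[X_{t+1}^\top H_{t+1}]$ in two ways: from $H_{t+1}=L_t+MW_t$, and from $H_{t+1}=(\mathbf I+PZ)A^\top L_{t+1}+\zeta_{t+1}$. Equating the results gives
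$$0=\ell_t-\ell_{t+1}+\operatorname{tr}(M\Gamma)+\mathbb E[U_t^\top B^\top L_t]-\mathbb E\big[X_{t+1}^\top(PZA^\top L_{t+1}+\zeta_{t+1})\big].\tag{5.13}$$

*Step 4: Two one-stage problems.* By (5.5), Proposition 4.1 applies to the source $B^\top L_t$ with $S=Q$. With data processing, it gives
$$\mathbb E[U_t^\top QU_t+2U_t^\top B^\top L_t]+2sI(L_t;U_t)\ge-\operatorname{tr}(DB^\top\Theta B)-s\log\det(\mathbf I-QD).\tag{5.14}$$

Next apply the proposition to the source $\zeta_{t+1}$, with $S=P$, with $\Pi$ in place of $D$, and with $V=ZA^\top L_{t+1}-X_{t+1}$. Because $\zeta_{t+1}$ is independent of $L_{t+1}$, we have
$$\mathbb E[V^\top\zeta_{t+1}]=-\mathbb E[X_{t+1}^\top\zeta_{t+1}],\qquad I(\zeta_{t+1};V)\le I(X_{t+1};\zeta_{t+1}|L_{t+1}).$$
Expanding $V^\top PV$ and using $\Pi(P^{-1}-\Pi)^{-1}=ZP$, we get
$$\begin{aligned}
&\mathbb E\big[X_{t+1}^\top PX_{t+1}-2X_{t+1}^\top(PZA^\top L_{t+1}+\zeta_{t+1})\big]+2sI(X_{t+1};\zeta_{t+1}|L_{t+1})\\
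&\qquad\ge-\operatorname{tr}(ZPZA^\top\Theta A)-s\operatorname{tr}(PZ)-s\log\det(\mathbf I-P\Pi).
\end{aligned}\tag{5.15}$$

*Step 5: Summation.* Add $2s$ times (5.12), twice (5.13), and the inequalities (5.14) and (5.15). By (5.8), the trace terms sum to $\underline J(R)$. The determinant terms sum to $2s\rho(\Pi,D)=2sR$. With $\psi_t=2sh_t+2\ell_t$, the result is
$$\mathbb E[U_t^\top QU_t]+\mathbb E[X_{t+1}^\top PX_{t+1}]+2sI(X_t;U_t)\ge\underline J(R)+2sR+\psi_t-\psi_{t+1}.$$
Since $\mathbb E|X_T|^2=O(T)$, we have $h_T\le O(\log T)$ and $|\ell_T|=O(\sqrt T)$. Summing over $2\le t<T$, dividing by $T$ and letting $T\to\infty$ proves the theorem. ∎

### 5.4. Proof of Theorem 5.3

In Steps 1–3 we assume that $AZA^\top=C$. Write $D=FF^\top$, where $F$ has full column rank. The Woodbury identity gives
$$\Omega=sF(\mathbf I+F^\top B^\top MBF)^{-1}F^\top\succeq0,\tag{5.16}$$
so the policy (5.10) is well defined.

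*Step 1: Invariant covariance and stability.* Let $\Sigma=sZ+ZA^\top\Theta AZ\succ0$. Then
$$A\Sigma A^\top=sC+C\Theta C,\qquad A+BK=\Pi C^{-1}A,\qquad B\Omega B^\top=s(\Pi-\Pi C^{-1}\Pi).$$
Hence, by (5.7),
$$(A+BK)\Sigma(A+BK)^\top+B\Omega B^\top+\Gamma=\Pi\Theta\Pi+s\Pi+\Gamma=\Sigma .$$
Since $\Gamma\succ0$, this Lyapunov equation shows that $A+BK$ is stable. The closed loop is therefore a stationary ergodic Gaussian process with covariance $\Sigma$, plus an exponentially decaying transient.

*Step 2: Cost.* By (5.5), the steady-state covariance of the action is
$$\Sigma_U=K\Sigma K^\top+\Omega=sD+DB^\top\Theta BD=sD+sD(Q^{-1}-D)^{-1}D .$$
The last expression has two other forms:
$$\Sigma_U=sQ^{-1}(Q^{-1}-D)^{-1}D=sF(\mathbf I-F^\top QF)^{-1}F^\top.\tag{5.17}$$
The first form and (5.5) give $\operatorname{tr}(Q\Sigma_U)=\operatorname{tr}(DB^\top\Theta B)$. By (5.8), the average cost $\operatorname{tr}(P\Sigma)+\operatorname{tr}(Q\Sigma_U)$ equals $\underline J(R)$. This holds both in expectation and almost surely.

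*Step 3: Information.* The action lies in the range of $F$, on which $\Omega$ is nondegenerate. Bound the entropy of $U_t$ on this subspace by that of a Gaussian with the same second moments. Then (5.16) and (5.17) give
$$\limsup_{t\to\infty}I(X_t;U_t)\le-\tfrac12\log\det(\mathbf I-QD)+\tfrac12\log\det(\mathbf I+MBDB^\top).$$
Moreover,
$$\det(\mathbf I+MBDB^\top)=\det(MC)=(\det A)^2\det(MZ)=\frac{(\det A)^2}{\det(\mathbf I-P\Pi)} .$$
The bound is therefore $\rho(\Pi,D)=R$. Optimality of (5.10) now follows from Theorem 5.2.

*Step 4: When (5.2) is tight.* By (5.6), it suffices to show that $\Theta\succ0$.

If $\operatorname{rank}D=n$, this follows from the identity $DB^\top\Theta BD=sD(Q^{-1}-D)^{-1}D$, whose right-hand side has rank $n$.

Now let $R>R_0$. Compare the minimizer with the pair in Proposition 5.1(ii), for $\delta=\tau/(1+\tau)$. Using parts (i) and (iii), we get
$$J_\infty+2sR\le\underline J(R)+2sR\le J_\infty(1+1/\tau)+2s\log|\det A|+s(n+m)\log(1+\tau).$$
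That is,
$$s\big[2R-2\log|\det A|-(n+m)\log(1+\tau)\big]\le J_\infty/\tau .$$
By (5.9), the bracket exceeds $\kappa/\tau$ for some $\tau$. Hence $s\kappa<J_\infty$.

Since $\Pi\preceq M_\infty^{-1}$, the eigenvalues of $\Pi^{1/2}P\Pi^{1/2}$ are at most $\theta$. Consequently,
$$Z-\Pi=\Pi^{1/2}\big[(\mathbf I-\Pi^{1/2}P\Pi^{1/2})^{-1}-\mathbf I\big]\Pi^{1/2}\preceq\frac\theta{1-\theta}M_\infty^{-1}\preceq\frac{\kappa}{J_\infty}\Gamma .$$
Thus $s(Z-\Pi)\prec\Gamma$. By (5.7), $ZA^\top\Theta AZ\succ0$, and so $\Theta\succ0$. ∎

## 6. Examples

**Example 1 (fast sampling).** Consider $dX=(A_cX+B_cU)\,dt+dW$, with $(A_c,B_c)$ stabilizable, $B_c\neq 0$ and noise intensity $\Gamma_c\succ0$. Sample it with period $h$ and a zero-order hold, keeping $P$ and $Q$ fixed.

As $h\to0$, we have $\log|\det A|=O(h)$ and $\Gamma/h\to\Gamma_c$. It is standard that $hM_\infty$ tends to the positive definite solution of the continuous-time Riccati equation. Hence $\theta$ and $\kappa$ are $O(h)$, and (5.11) gives $R_0=O(\sqrt h)$. For every fixed $R>0$ and all sufficiently small $h$, the policy (5.10) is therefore exactly optimal.

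**Example 2 (static feedback over a Gaussian channel).** Let $m=1$. A sensor sends $f_t(X_t)$, with average power at most $\mathsf S$, over an additive Gaussian channel with unit noise variance. The actuator applies a function $g_t$ of the current channel output.

Every such scheme has $\mathcal I\le R:=\frac12\log(1+\mathsf S)$. The policy (5.10) is realized by $f(x)=Kx/\sqrt\Omega$ and $g(y)=\sqrt\Omega\,y$, with steady-state power $\Sigma_U/\Omega-1=\mathsf S$. So for $R>R_0$, linear sensor and actuator maps are optimal among all measurable ones, for a plant of any order.

**Example 3 (relation to [1]).** Let $n=m=1$, with scalar parameters $a,b,p,q$. If $D$ were zero, (5.2) would give $\rho\le0$. So $\operatorname{rank}D=1$, and (5.2) is tight. Eliminating $D$ between this equality and $\rho=R$ yields
$$M=p+a^2M-(1-e^{-2R})\frac{(Mab)^2}{q+Mb^2}.$$
This is the information-constrained Riccati equation of [1]. The program (5.3) is thus its multivariable form, and the associated upper bound in [1] is exact.

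## 7. Hardness at general rates

**Theorem 7.1.** *Fix $\varepsilon\in(0,1/2)$. Given rational matrices $A,B,P,Q,\Gamma$ satisfying (A.1)–(A.2) and an integer $R$, it is NP-hard to distinguish between the following cases.*

- **(Y)** *Some deterministic stationary policy has $J\le\varepsilon$, and $I(X_t;U_t)\le R$ for all $t$.*
- **(N)** *$J^*(R)\ge1-\varepsilon$.*

*This remains true when $A$ is stable, $P,Q,\Gamma$ are diagonal, and all numerators and denominators are polynomially bounded. The initial law may be any law satisfying (A.3).*

The plant in the proof makes the controller store numbers in the state and repeat them later. A memoryless controller must pay to read each stored number again, unless that number is constant. It therefore wants to use as few registers as possible.

We use the following result of [14], in the form given in [15]. *For every constant $\chi>1$, given subsets $S_1,\dots,S_N$ of a finite set $\mathcal G$ and an integer $k\ge1$, it is NP-hard to distinguish between two cases: some $k$ of the sets partition $\mathcal G$; or every cover of $\mathcal G$ uses at least $\chi k$ sets.*

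### 7.1. Proof of Theorem 7.1

We may take $\varepsilon$ rational. For a random sequence $\{Y_t\}$, write
$$\|Y\|^2=\limsup_{T\to\infty}\frac1T\sum_{t\le T}\mathbb E|Y_t|^2 .$$

*Step 1: The plant.* The inputs are $v_0,v_1,\dots,v_N$ and $\hat v_1,\dots,\hat v_N$. The $n$ state coordinates are:

- a target $y$;
- registers $r_{i,l}$, for $1\le l\le i\le N$;
- errors $e_0$, $e_j$ for $j\in\mathcal G$, and $f_i$ for $1\le i\le N$.

With $+$ denoting the next time step, the nominal dynamics are
$$y^+=\xi^+,\qquad r_{i,1}^+=v_i,\qquad r_{i,l+1}^+=r_{i,l},$$
$$e_0^+=y-v_0,\qquad e_j^+=\sum_{i:\,j\in S_i}v_i-v_0,\qquad f_i^+=\hat v_i-r_{i,i},$$
where the $\xi_t$ are i.i.d. $N(0,1)$. This defines $B$ and a matrix $A_0$ of operator norm one, with $A_0^{N+1}=0$.

The actual plant has $A=A_0+\omega\mathbf I$, and independent noise of variance $\omega^2$ in each coordinate other than $y$. For $0<\omega<1$, the matrix $A$ is invertible and stable. Each step differs from the nominal one by a vector $\Delta_t$, and
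$$\|\Delta\|\le\omega(\|X\|+\sqrt n).\tag{7.1}$$

Let $e$ be the vector of all $e_j$, $j\in\mathcal G$, and all $f_i$. The cost puts weight $1$ on $e_0^2$, weight $\lambda$ on $|e|^2$, and weight $\mu$ on the square of every other state or input coordinate.

*Step 2: Parameters.* Choose a finite set $\mathsf L\subset[-b,b]$ with $\mathbb E\operatorname{dist}(\xi,\mathsf L)^2\le\varepsilon/4$. Both $\mathsf L$ and $b$ depend only on $\varepsilon$. Put
$$R=2k\lceil\log|\mathsf L|\rceil,\qquad \chi=\frac{8000\lceil\log|\mathsf L|\rceil}{\varepsilon^2},\qquad \beta=\frac{\varepsilon}{16(N+1)},\qquad \lambda=\Big(\frac{200}{\beta\varepsilon}\Big)^2 .$$
Then choose inverse-polynomial rationals $\mu$ and $\omega\le1/(2n)$, in this order, such that
$$\mu\big[(2b+3)^2n^4+b^2n^2\big]\le\frac\varepsilon4,\qquad \omega(\mu^{-1/2}+\sqrt n)\le\frac{\varepsilon}{8\sqrt{\lambda n}} .$$
By (7.1), whenever $\|X\|\le\mu^{-1/2}$ we have
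$$\|\Delta\|\le\frac{\varepsilon}{8\sqrt{\lambda n}}.\tag{7.2}$$

*Step 3: A partition gives (Y).* Let $[x]$ be a point of $\mathsf L$ nearest to $x$, and set $v_0=[y]$. For the $k$ sets in the partition, set $v_i=[y]$ and $\hat v_i=[r_{i,i}]$. Set all other inputs to zero. The action takes at most $|\mathsf L|^{k+1}$ values, so $I(X_t;U_t)\le R$.

The entries of $U_t$ and $BU_t$ are bounded by $b$ in absolute value. Hence $\|U\|\le bn$, and $\|X\|<\infty$ by stability. Since $A_0^{N+1}=0$,
$$\|X\|\le n(b\sqrt n+1+\|\Delta\|).$$
Together with (7.1), this gives $\|X\|\le(2b+3)n^2\le\mu^{-1/2}$, so (7.2) holds.

The distance to $\mathsf L$ is 1-Lipschitz, so $\|e_0\|\le\sqrt\varepsilon/2+2\|\Delta\|$. Each $e_j$ is a coordinate of $\Delta$. Also, $\hat v_{i,t}$ is at least as close to $r_{i,i,t}$ as $v_{i,t-i}$ is. Thus $|f_i|$ is bounded by a sum of $i+1$ coordinates of $\Delta$ in absolute value, with different coordinates for different $i$. It follows that $\|e\|\le\sqrt n\|\Delta\|$, and
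$$J\le\Big(\frac{\sqrt\varepsilon}2+\frac\varepsilon4\Big)^2+\frac{\varepsilon^2}{64}+\frac\varepsilon4\le\varepsilon .$$

For the remaining steps, suppose that every cover uses at least $\chi k$ sets. Consider any policy with $\mathcal I\le R$ and $J\le1$. We must show that $J\ge1-\varepsilon$.

*Step 4: The residuals are small.* We have $\|X\|\le\mu^{-1/2}$ and $\|e\|\le\lambda^{-1/2}$, so (7.2) holds. Let $d_t$ be the vector with entries
$$\sum_{i:\,j\in S_i}v_{i,t}-v_{0,t}\quad(j\in\mathcal G),\qquad\qquad \hat v_{i,t+i}-v_{i,t}\quad(1\le i\le N).$$
Each entry differs from a time shift of the corresponding entry of $e$ by a signed sum of at most $N+1$ coordinates of $\Delta$. No coordinate of $\Delta$ is used in two entries. Hence
$$\|d\|\le\|e\|+\sqrt n\|\Delta\|\le2\lambda^{-1/2}=\frac{\beta\varepsilon}{100}.\tag{7.3}$$

*Step 5: Each register is paid for separately.* Let $\mathcal F_t=(X^t,U^t)$ and
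$$I_{i,t}=I(v_{i,t};\hat v_{i,t+i}\,|\,\mathcal F_{t-1}).$$
The action $U_t$ depends on the past only through $X_t$. By the chain rule, for $t\geq N+2$,
$$I(X_t;U_t)\ge I(\mathcal F_{t-1};U_t)\ge\sum_{i=1}^N I(\mathcal F_{t-i};U_t|\mathcal F_{t-i-1})\ge\sum_{i=1}^N I_{i,t-i}.$$
So the upper long-term average of $\sum_iI_{i,t}$ is at most $R$.

*Step 6: The estimate $v_0$ is nearly determined by the past.* Fix a large $t$. Write $v_i=v_{i,t}$ and $\hat v_i=\hat v_{i,t+i}$. Let primes denote a conditionally independent copy of all these variables, given $\mathcal F_{t-1}$. Put
$$p_i=\mathbb P(|v_i-v_i'|>2\beta),\qquad \eta_i=\mathbb P(|v_i-\hat v_i|>\beta).$$
Let $\eta_0$ be the probability that one of the entries of $d_t$ indexed by $\mathcal G$ exceeds $\beta$ in absolute value. By Chebyshev's inequality,
$$\sum_{i=0}^N\eta_i\le\beta^{-2}\,\mathbb E|d_t|^2 .$$

Apply (2.2) conditionally on $\mathcal F_{t-1}$, with $\phi(v,\hat v)=\mathbf 1\{|v-\hat v|\le\beta\}$, and use $\log(1-x)\le-x$. This gives
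$$I_{i,t}\ge(1-e^{-1})\,\mathbb P(|v_i-\hat v_i'|>\beta)-\eta_i\ge\tfrac12(p_i-\eta_i)-\eta_i .$$
Hence $p_i\le2I_{i,t}+3\eta_i$.

Consider the event
$$\mathcal E_t=\{|v_0-v_0'|>2(N+1)\beta\}.$$
Suppose that it occurs and that, in both copies, all residuals indexed by $\mathcal G$ are at most $\beta$ in absolute value. Then every $j\in\mathcal G$ satisfies
$$\Big|\sum_{i:\,j\in S_i}(v_i-v_i')\Big|>2N\beta .$$
So the sets $S_i$ with $|v_i-v_i'|>2\beta$ cover $\mathcal G$, and there are at least $\chi k$ of them. Taking expectations gives $\chi k\,(\mathbb P(\mathcal E_t)-2\eta_0)\le\sum_ip_i$. Therefore
$$\mathbb P(\mathcal E_t)\le\frac2{\chi k}\sum_iI_{i,t}+\frac4{\beta^2}\,\mathbb E|d_t|^2 .$$
By Step 5 and (7.3), the upper long-term average $\bar\pi$ of $\mathbb P(\mathcal E_t)$ satisfies
$$\bar\pi\le\frac{\varepsilon^2}{2000}+\frac{\varepsilon^2}{2500}\le\frac{\varepsilon^2}{768}.\tag{7.4}$$

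*Step 7: The target cannot be tracked.* The innovation $\xi_t$ is independent of $\mathcal F_{t-1}$, so $\mathbb E[\xi_tv_0']=0$. Split the expectation according to $\mathcal E_t$, and use the Cauchy–Schwarz inequality twice with $\mathbb E\xi_t^4=3$:
$$\mathbb E[\xi_tv_0]=\mathbb E[\xi_t(v_0-v_0')]\le2(N+1)\beta+2\big(3\,\mathbb P(\mathcal E_t)\big)^{1/4}(\mathbb Ev_0^2)^{1/2}.$$
Minimizing over the value of $\mathbb Ev_0^2$, we obtain
$$\mathbb E(\xi_t-v_0)^2\ge1-4(N+1)\beta-4\sqrt{3\,\mathbb P(\mathcal E_t)} .$$
Concavity of the square root and (7.4) give $\|\xi-v_0\|^2\ge1-\varepsilon/2$.

Finally, $e_{0,t+1}$ differs from $\xi_t-v_{0,t}$ by two coordinates of $\Delta$, and $\|\Delta\|\le\varepsilon/8$. Hence
$$J\ge\|e_0\|^2\ge\big(\sqrt{1-\varepsilon/2}-\varepsilon/4\big)^2\ge1-\varepsilon .$$
This is (N), and the proof is complete. ∎
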